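\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Leb}{{\mathcal L}}
\newcommand{\K}{{\mathcal K}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ex}{ex}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Unique spectra and tilings for Voronoi cells]{The spectrum and the tiling are unique for every indecomposable Voronoi cell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a lattice in $\R^n$ and let $P$ be its Voronoi cell. We prove that $P$ has only one spectrum up to translation if and only if $P$ is not a direct sum. The same condition is equivalent to the uniqueness of the translational tiling by $P$, and to the uniqueness of the weak tiling. The dimension is arbitrary and $L$ need not be generic. This settles the uniqueness problem for spectra of convex bodies for every convex tile known to exist, and for all convex tiles if Voronoi's conjecture holds. As a consequence, we determine all spectra and all tiling sets of an arbitrary Voronoi cell.
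\end{abstract}
\maketitle

\section{Introduction}

Write $e_\lambda(x)=e^{2\pi i\lambda\cdot x}$. A countable set $\Lambda$ is a {\it spectrum} of a Borel probability measure $\mu$ on $\R^n$ when $\{e_\lambda:\lambda\in\Lambda\}$ is an orthonormal basis of $L^2(\mu)$. For a set $\Omega$ of finite positive measure, let $\Leb_\Omega$ be Lebesgue measure on $\Omega$ scaled to have mass one. The spectra of $\Leb_\Omega$ are called spectra of $\Omega$. A countable set $T$ is a {\it tiling set} of $\Omega$ when $\sum_{t\in T}{\bf 1}_{\Omega+t}=1$ a.e.

Fuglede \cite{Fu} proved that a lattice $L$ is a tiling set of $\Omega$ exactly when the dual lattice $L^*$ is a spectrum. He conjectured that the sets with a spectrum are the sets that tile. For convex bodies this is a theorem of Lev and Matolcsi \cite{LM}. By the Venkov--McMullen theorem (see \cite[Section 32]{Gr}), the bodies in question are the {\it parallelohedra}, the polytopes that tile facet to facet along a lattice. Each of them therefore has a lattice tiling set and a lattice spectrum.

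Are there others? Call a polytope a {\it direct sum} if it is affinely equivalent to a product of two polytopes of positive dimension. A parallelohedron of this kind has many tilings and many spectra, because columns can be shifted independently. One is led to the following problem.

{\bf Problem (Uniqueness):} If a parallelohedron is not a direct sum, are its spectrum and its tiling set unique up to translation?

The spectrum of a hexagon is unique by the work of Iosevich, Katz and Tao \cite{IKT}. Greenfeld and Lev \cite[Theorem 1.4]{GL17} proved uniqueness of the spectrum in $\R^3$, where the direct sums are the parallelepipeds and the hexagonal prisms. We know of no published solution in any dimension $n\ge4$. The main tool of \cite{LM} is {\it weak tiling}: if $\Omega$ has a spectrum, there is a positive measure $\omega$ with $\omega(\{0\})=1$ and ${\bf 1}_\Omega\ast\omega=1$ a.e. A convex body with this property is a parallelohedron \cite{KLM}, but that result does not identify $\omega$.

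The {\it Voronoi cell} of a full-rank lattice $L\subset\R^n$ is
$$P=\{x\in\R^n:\ 2x\cdot\ell\le|\ell|^2\ \text{ for all }\ell\in L\}.$$
Voronoi conjectured that every parallelohedron is an affine image of such a cell. This is known for primitive parallelohedra \cite{Vo}, for zonotopes \cite{Er}, and in dimensions at most five \cite{Ga}. No counterexample is known. We call $L$ {\it indecomposable} if it is not an orthogonal sum of two nonzero lattices. Our main result is the following.

\begin{theo}\label{th1}
Let $P$ be the Voronoi cell of a lattice $L\subset\R^n$. Then the following are equivalent.

{\rm(i)} $P$ is not a direct sum.

{\rm(ii)} $L$ is indecomposable.

{\rm(iii)} Every spectrum of $P$ is a translate of $L^*$.

{\rm(iv)} Every tiling set of $P$ is a translate of $L$.

{\rm(v)} The only positive measure $\omega$ with $\omega(\{0\})=1$ and ${\bf 1}_P\ast\omega=1$ a.e.\ is $\sum_{\ell\in L}\delta_\ell$.
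\end{theo}

The Problem is affinely invariant, so Theorem \ref{th1} answers it for all affine images of Voronoi cells. We do not prove Voronoi's conjecture, and we claim nothing about a parallelohedron that might violate it.

Our strategy comes from the paper of An, Li and Zhang \cite{ALZ} on Cantor-Moran measures, which builds on the suitable decomposition of An and Wang \cite{AW}. Given a spectrum of a convolution, they first prove a rigid rule describing which factor annihilates the difference of two frequencies. The rule sorts the spectrum into blocks, and completeness turns the blocks into spectra of the factors. We carry this out for
$$\Leb_P\times\nu=(\Leb_P\times\delta_0)\ast(\delta_0\times\nu).$$
For $\Lambda\subset\R^n\times\R^d$ put $\Lambda_\xi=\{\eta:(\xi,\eta)\in\Lambda\}$. A {\it transversal} of a lattice is a set that meets each of its cosets exactly once.

\begin{theo}\label{th2}
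Let $P$ be the Voronoi cell of an indecomposable lattice $L$, and let $\nu$ be a Borel probability measure on $\R^d$, $d\ge0$. Then $\Lambda$ is a spectrum of $\Leb_P\times\nu$ if and only if, for every transversal $W$ of $L^*$, the blocks $\Lambda_\xi$, $\xi\in W$, are pairwise disjoint and their union is a spectrum of $\nu$.
\end{theo}

The case $d=0$ is the implication (ii)$\Rightarrow$(iii). Transversals appear as windows in \cite{GL16,GL20}, and related decompositions are used in \cite{KLLL} when the Fourier zeros of the first factor lie in a group; see also \cite{Zh}. In \cite{ALZ} the rule for differences is derived from explicit zero sets. For $n\geq2$ the zeros of $\widehat{\bf 1}_P$ form hypersurfaces, and we derive the rule from the geometry of certain facets.

Call $v\in L$ {\it short} if it is a shortest element of $L\setminus L'$ for some proper subgroup $L'$. Short vectors generate $L$, and each of them defines a facet $v/2+F$ of $P$, where $F=-F\subset v^\perp$. The next theorem is what prevents a neighbouring tile from sliding along such a facet.

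\begin{theo}\label{th3}
Let $L$ be indecomposable, let $v$ be short, and let $s\in F\setminus\{0\}$. Then there is $x\in v^\perp\cap\inte P$ such that $x\notin F$ and $x+s\in\relint F$.
\end{theo}

This is the main step. It is easy when $L\cap v^\perp=\{0\}$. The difficulty comes from lattice vectors orthogonal to $v$, which can make the tiling look like a product near large parts of the facet.

Finally we treat all Voronoi cells. Write $L=L_1\oplus\cdots\oplus L_k$ as an orthogonal sum of indecomposable lattices, and take each $L_j^*$ and each transversal inside the span of $L_j$. Call a set an {\it $(L_1,\ldots,L_k)$-system} if it has exactly one point in $W_1\times\cdots\times W_k$ whenever each $W_j$ is a transversal of $L_j$.

\begin{theo}\label{th4}
The tiling sets of $P$ are exactly the $(L_1,\ldots,L_k)$-systems, and the spectra of $P$ are exactly the $(L_1^*,\ldots,L_k^*)$-systems. In particular, if $A$ is a linear map with $AL_j=L_j^*$ for all $j$, then $T$ is a tiling set of $P$ if and only if $AT$ is a spectrum of $P$.
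\end{theo}

For $L=\Z^n$ the last statement is the theorem on cubes of Lagarias, Reeds and Wang \cite{LRW} and of Iosevich and Pedersen \cite{IP}.

Section 2 collects facts about lattices and computes the facet $F$. Section 3 contains the proof of Theorem \ref{th3}. Theorems \ref{th1} and \ref{th2} are deduced from it in Section 4. Section 5 proves Theorem \ref{th4} and states the question that remains.

\section{Notations and Preliminaries}

\subsection{Simple vectors}

Let $M$ be a lattice. A nonzero $p\in M$ is {\it simple} if
$$z\cdot(z-p)>0\qquad\text{for all }z\in M\setminus\{0,p\}.$$
By Voronoi's classical criterion, these are the vectors that define the facets of the Voronoi cell of $M$. They are primitive and finite in number. A {\it splitting} of $z\in M$ is a representation $z=z_1+\cdots+z_k$ with every $z_i$ simple and $z_i\cdot z_j\ge0$ for all $i,j$. Decompositions of this kind go back to Kneser \cite{Kn}.

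\begin{lem}\label{split}
{\rm(i)} Every $z\in M$ has a splitting.

{\rm(ii)} If $a,b$ are simple and $a\cdot b<0$, then every term $z_i$ of a splitting of $a+b$ satisfies $z_i\cdot a>0$ and $z_i\cdot b>0$.
\end{lem}
\begin{proof}
(i) Among the representations of $z$ as a sum of nonzero lattice vectors, take those that minimize $\sum|z_i|^2$, and among these take one with the most terms. Two terms with negative inner product could be merged. A term that is not simple could be divided into two terms with nonnegative inner product. Either operation contradicts the choice.

(ii) From $z_i\cdot(a+b-z_i)\ge0$ we get $z_i\cdot b\ge z_i\cdot(z_i-a)$. Hence $z_i\ne a$, and the right side is positive because $a$ is simple. The other inequality is symmetric.
\end{proof}

\subsection{The facet of a short vector}

A short vector $v$ is simple. Otherwise it would be a sum of two shorter vectors, and both would lie in $L'$. Choosing repeatedly a shortest vector outside the group generated so far, we see that the short vectors generate $L$. If $v$ is short, so is $-v$.

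Fix a short vector $v$. The facet $P\cap(P+v)$ is symmetric about $v/2$, so it equals $v/2+F$ with $F=-F\subset E:=v^\perp$. Note that $F\pm v/2\subset P$. Let $M$ be the orthogonal projection of $L$ to $E$. It is a lattice in $E$, and it contains $M_0:=L\cap E$. For $p\in M$ there is a unique $t\in[0,1)$ with $p+tv\in L$. We put
$$h(p)=t(1-t)|v|^2.$$

\begin{lem}\label{facet}
{\rm(i)} The function $h$ is even, subadditive and $M_0$-periodic, and it vanishes exactly on $M_0$.

{\rm(ii)} $F=\{x\in E:\ |p|^2-2x\cdot p\ge h(p)\text{ for all }p\in M\}$.

{\rm(iii)} $|p|^2\ge2h(p)$ for all $p\in M$.
\end{lem}
\begin{proof}
The map $p\mapsto t$ is a homomorphism to $\R/\Z$ with kernel $M_0$. Also $t(1-t)$ is an increasing concave function of the distance from $t$ to $\Z$. This gives (i).

For $x\in E$ and $\ell=p+tv\in L$, the inequality $2(x+v/2)\cdot\ell\le|\ell|^2$ reads $|p|^2-2x\cdot p\ge t(1-t)|v|^2$. For fixed $p$ the right side is largest when $t\in[0,1)$. This gives (ii).

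For (iii), replace $p$ by $-p$ if necessary so that $\ell=p+tv\in L$ with $0\le t\le1/2$. One of $\ell$ and $v-\ell$ lies outside $L'$ and so has length at least $|v|$. In both cases $|\ell|^2\ge2t|v|^2$. Hence $|p|^2\ge(2t-t^2)|v|^2\ge2h(p)$.
\end{proof}

\section{Proof of Theorem \ref{th3}}

We keep the notation of Section 2.2 and fix $s\in F\setminus\{0\}$. In this section, simple vectors and splittings refer to the lattice $M$. Put
$$\sigma(z)=2\max(z\cdot s,0),\qquad G_x(z)=|z|^2-2x\cdot z-\sigma(z),\qquad Q(z)=|z|^2-2|z\cdot s|.$$
Since $\pm s\in F$, we have $Q\ge0$ on $M$. Both $Q$ and $G_x$ are superadditive on vectors with nonnegative inner products. By Lemmas \ref{split}(i) and \ref{facet}, the polytope $K=F\cap(F-s)$ is
\begin{equation}\label{K}
K=\{x\in E:\ G_x(z)\ge h(z)\text{ for all }z\in M\},
\end{equation}
and the inequalities with $z$ simple suffice. The point $-s/2$ is interior to $K$ in $E$.

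We sort the simple vectors $p$ into four types:
$$\begin{array}{c|cc}
 & p\cdot s=0 & p\cdot s\ne0\\ \hline
p\in M_0 & \text{type }0 & \text{type }2\\
p\notin M_0 & \text{type }1 & \text{type }3
\end{array}$$
Our aim is to show that a vector of type 3 defines a facet of $K$. Let $m$ be the minimum of $Q$ over the vectors of type 3, with $m=\infty$ if there are none. If $Q(z)<m$, then no splitting of $z$ contains a term of type 3.

\begin{lem}\label{lem1}
If $a$ has type $1$, $b$ has type $2$ and $a\cdot b\ne0$, then $m<\infty$ and
\begin{equation}\label{link}
|a\cdot b|<|a|^2+Q(b)-m.
\end{equation}
If $Q(b)\le m$ and $a\cdot b\ne0$, then \eqref{link} also holds when $a$ merely has a splitting into terms of type $1$.
\end{lem}
\begin{proof}
Fix $b$. Since $a$ may be replaced by $-a$, it suffices to treat a vector $a$ of type 1 that minimizes $a\cdot(a+b)$ subject to $a\cdot b<0$. Put $z=a+b$ and suppose that $Q(z)<m$. Since $z\notin M_0$ and $z\cdot s\ne0$, a splitting of $z$ has a term $z_1$ of type 1 and at least one further term. Lemma \ref{split}(ii) gives $z_1\cdot b>0$ and
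$$a\cdot z>a\cdot z_1=z_1\cdot z-z_1\cdot b\ge z_1\cdot(z_1-b).$$
Thus $-z_1$ contradicts the choice of $a$. Hence $m\le Q(z)=|a|^2+Q(b)-2|a\cdot b|$, which implies \eqref{link}. For the last statement, add \eqref{link} over the terms of $a$ that are not orthogonal to $b$.
\end{proof}

The next lemma is the only place where indecomposability is used. It is a relative of Magazinov's theorem \cite{Ma} that a Voronoi cell is reducible when its facet vectors lie in two hyperplanes.

\begin{lem}\label{lem2}
There is a vector of type $3$.
\end{lem}
\begin{proof}
Let $V$ be the span of the simple vectors outside $M_0$. It suffices to show that $V=E$. Suppose not, and let $b$ be a simple vector outside $V$. Choose a small $t\in E$ with $t\perp V$ and $b\cdot t\ne0$. With $t$ in place of $s$ there is no vector of type 3, so Lemma \ref{lem1} gives $b\perp V$.

Thus every simple vector lies in $V$ or is orthogonal to $V$. Those of the second kind generate a nonzero orthogonal summand $M_2$ of $M$, and $M_2\subset M_0\subset L$. The projection of $L$ to the span of $M_2$ is then $M_2$ itself. So $M_2$ is an orthogonal summand of $L$, and it is proper because $v\perp M_2$. This is a contradiction.
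\end{proof}

Fix $u$ of type 3 with $Q(u)=m$ and $u\cdot s<0$. Define
$$g(z)=z\cdot(z-u),\qquad G(z)=G_{u/2}(z)=g(z)-\sigma(z),\qquad \hat g(z)=G(z)-\sigma(u-z).$$
The function $g$ is positive on $M\setminus\{0,u\}$ and is superadditive in the sense above. Both $g$ and $\hat g$ are invariant under $z\mapsto u-z$. Expanding the squares gives
\begin{equation}\label{id}
Q(z)+Q(u-z)=m+2\hat g(z).
\end{equation}
Since $u\cdot s<0$, we have $\hat g(z)=G(z)$ if $z\cdot s\ge0$, and $\hat g(z)=g(z)$ if $z\cdot s=0$.

\begin{lem}\label{lem3}
We have $G\ge0$ and $\hat g\ge0$ on $M$.
\end{lem}
\begin{proof}
For $G$ it suffices to consider a simple $z$ with $z\cdot s>0$. If $G(z)<0$, then $Q(z)+Q(u-z)<m$ by \eqref{id}. So $z$ has type 2, and a splitting of $u-z\notin M_0$ has a term $a$ of type 1. From $a\cdot(u-z-a)\ge0$ we get $a\cdot z\le-g(a)<0$. Lemma \ref{lem1} now gives $m<|a|^2+Q(z)\le Q(u-z)+Q(z)$, a contradiction.

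At most one of $\sigma(z)$ and $\sigma(u-z)$ is nonzero. Hence $\hat g(z)$ equals $G(z)$ or $G(u-z)$.
\end{proof}

Whenever $Q(z)<m$, we fix a splitting of $z$ and write $z=z^\sharp+z^\circ$, where $z^\sharp$ is the sum of the terms of type 1. Then $z^\sharp\perp s$ and $z^\circ\in M_0$. Moreover $g(z^\sharp)+g(z^\circ)\le g(z)$ and $z^\circ\cdot s=z\cdot s$. Therefore
\begin{equation}\label{sharp}
|z^\sharp|^2\le Q(z),\qquad g(z^\sharp)\le\hat g(z)-\hat g(z^\circ)\le\hat g(z).
\end{equation}

For $z\in M$ with $z\perp s$, define the {\it excess} $\ex(z)=h(z)-g(z)$. It is the amount by which $u/2$ violates the inequality of $z$ in \eqref{K}. By \eqref{id} and Lemma \ref{facet}(iii),
\begin{equation}\label{exc}
Q(u-z)\le m-2\ex(z).
\end{equation}
We shall move the point $u/2$ into $K$ along the following directions.

\begin{defi}
Let ${\mathcal A}$ be the finite set of all $a\in u+M_0$ with $a\perp s$, $|a|^2<m$ and $\ex(a)>0$. A vector $a'\in u+M_0$ with $a'\perp s$ {\rm improves} $a$ if $g(a')<g(a)$ and $|a'|\le|a|$. A {\rm link} is an element of ${\mathcal A}$ that cannot be improved.
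\end{defi}

An improvement of an element of ${\mathcal A}$ lies in ${\mathcal A}$. So for every $a\in{\mathcal A}$ there is a link that is no longer than $a$ and has no smaller excess.

\begin{lem}\label{lem4}
Let $a$ be a link and put $c=u-a$.

{\rm(i)} The vector $a$ has a splitting into terms of type $1$.

{\rm(ii)} The vector $c$ is simple, of type $2$.

{\rm(iii)} $a\cdot r\ge-2G(r)$ for every simple $r\in M_0$.

{\rm(iv)} $a\cdot p\ge\ex(p)+\min\{h(p),\ex(a)\}$ for every $p$ of type $1$.
\end{lem}
\begin{proof}
(i) If $a^\circ\ne0$, then $\hat g(a^\circ)=g(a^\circ)>0$, and $a^\sharp$ improves $a$ by \eqref{sharp}. So $a^\circ=0$. Nonzero terms of a splitting cannot sum to zero, so all terms have type 1.

(ii) We have $c\in M_0$ and $c\cdot s<0$, and $Q(c)<m$ by \eqref{exc}. So a splitting of $c$ has a term $b$ of type 2. Suppose that $k=c-b\ne0$. Since $k\cdot b\ge0$ and $g(c)=g(a)$, both $g(b)$ and $g(k)$ are smaller than $g(a)$. Also $a\cdot b=-g(b)-k\cdot b<0$.

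Assume first that $Q(a+b)\ge m$. Since $a\perp s$ and $Q(c)\ge Q(b)+Q(k)$,
$$m=Q(a+c)\ge Q(a+b)+Q(a+k)-|a|^2.$$
Hence $Q(a+k)\le|a|^2$. As $a+k=u-b$, we have $\hat g(a+k)\le g(b)$. By \eqref{sharp}, $(a+k)^\sharp$ improves $a$.

Assume next that $z=a+b=u-k$ satisfies $Q(z)<m$. Then $g(z^\sharp)\le g(k)$. The splitting of $z$ has a term $b'$ of type 2, and $a\cdot b'\ge b'\cdot(b'-b)$. This excludes $b'=b$, so $a\cdot b'>0$ because $b$ is simple. By (i) and Lemma \ref{lem1},
$$|a|^2+Q(b')>m>Q(z)\ge|z^\sharp|^2+Q(b').$$
So $z^\sharp$ improves $a$. Both cases are impossible, and therefore $c=b$.

(iii) If $r\cdot s\le0$, then $G(r)+a\cdot r=r\cdot(r-c)\ge0$ by (ii), which suffices. Let $r\cdot s>0$ and suppose that $\alpha:=-a\cdot r>2G(r)$. The computation that gave \eqref{id}, with $c$ in place of $u$, shows that
$$Q(r)\le Q(r)+Q(c-r)=Q(c)+2G(r)-2\alpha.$$
In particular $Q(r)<m$, and Lemma \ref{lem1} gives
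$$\alpha<|a|^2+Q(r)-m.$$
Combining these two inequalities with $|a|^2+Q(c)-m=2g(a)$, we get $3\alpha<2g(a)+2G(r)$. Hence $G(r)<g(a)$. Moreover,
$$Q(u-r)=m+2G(r)-Q(r)<|a|^2+2G(r)-\alpha<|a|^2.$$
Since $\hat g(u-r)=G(r)$, the vector $(u-r)^\sharp$ improves $a$. This is a contradiction.

(iv) We have $a\cdot p+g(p)=p\cdot(p-c)$. If $p\cdot c\le0$, this is at least $|p|^2\ge2h(p)$, as required. It remains to prove that
\begin{equation}\label{slack}
p\cdot(p-c)\ge h(p)+\ex(a)\qquad\text{for $p$ of type 1 with }p\cdot c>0.
\end{equation}
Take a counterexample with $p\cdot(p-c)$ minimal. By \eqref{exc},
$$2p\cdot(p-c)=|p|^2+Q(c-p)-Q(c)\ge2h(p)+2\ex(a)+Q(c-p)-m.$$
So $Q(c-p)<m$. A splitting $c-p=\sum z_i$ then has no term of type 3 and has terms of both types 1 and 2. By Lemma \ref{split}(ii), $z_i\cdot c>0$ and $z_i\cdot p<0$. In particular $z_i\ne c$. Hence
$$p\cdot(p-c)\ge\sum_i z_i\cdot(z_i-c),$$
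and every summand is positive. By minimality, each $z_i$ of type 1 satisfies \eqref{slack}. Since $\sum h(z_i)\ge h(p)$, so does $p$. This is a contradiction.
\end{proof}

Call $r$ {\it admissible} if it has type 2 and satisfies $r\cdot s<0$ and $Q(r)<m$.

\begin{lem}\label{lem5}
If $p$ has type $1$ and $\ex(p)>0$, then there is an admissible $r$ with
$$p\cdot r\le-g(r)\qquad\text{and}\qquad g(r)\le h(u)-\ex(p).$$
\end{lem}
\begin{proof}
Call $z\in M$ a {\it violator} if $z\perp s$ and $\ex(z)>0$. There are finitely many violators, since $h$ is bounded. For a violator $z$, \eqref{exc} allows us to form $z^\dagger=(u-z)^\sharp\in u-z+M_0$. The vector $(u-z)^\circ\in M_0$ is nonzero, being not orthogonal to $s$. So $g(z^\dagger)<g(z)$.

We claim that $p^\dagger$ is not a violator. Otherwise each of the cosets $p+M_0$ and $u-p+M_0$ contains a violator. Choose a violator $z$ in their union with $g(z)$ minimal. Then $z^\dagger$ lies in one of these cosets. If $z_1$ is a violator in that coset, then
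$$g(z^\dagger)<g(z)\le g(z_1)<h(z_1)=h(z^\dagger).$$
So $z^\dagger$ is a violator, contrary to the choice of $z$. This proves the claim.

It follows that $g(p^\dagger)\ge h(p^\dagger)\ge h(p)-h(u)$. The splitting of $u-p$ has a term $r$ with $r\cdot s<0$. This term is admissible, and
$$g(r)\le g(p)-g(p^\dagger)\le h(u)-\ex(p).$$
Finally, $r\cdot(u-p-r)\ge0$ says that $p\cdot r\le-g(r)$.
\end{proof}

\begin{prop}\label{prop}
The inequalities in \eqref{K} that belong to vectors of types $0$, $1$ and $2$ do not suffice to define $K$.
\end{prop}
\begin{proof}
Suppose that they do. We have $u/2\notin K$ because $G(u)=0<h(u)$. By Lemma \ref{lem3}, $u/2$ satisfies the inequalities of types 0 and 2. So the set ${\mathcal V}$ of vectors of type 1 with positive excess is not empty.

Let $a_1,\ldots,a_N$ be the links, where $N=0$ is allowed. Put $l_j=|a_j|^2$ and $\epsilon_j=\ex(a_j)$ for $j\ge1$. We add one more direction,
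$$a_0=u+2s,\qquad l_0=m,\qquad \epsilon_0=h(u).$$
For $0\le j\le N$ we have
\begin{align}
a_j\cdot r&\ge-2G(r)&&\text{for simple }r\in M_0,\label{A1}\\
a_j\cdot p&\ge\ex(p)+\min\{h(p),\epsilon_j\}&&\text{for $p$ of type 1},\label{A2}\\
a_j\cdot r&<l_j+Q(r)-m&&\text{for admissible $r$ with }a_j\cdot r>0.\label{A3}
\end{align}
For $j\ge1$ these follow from Lemmas \ref{lem4} and \ref{lem1}. For $j=0$ they follow, in turn, from
$$G(r)+a_0\cdot r\ge Q(r)\ge0,\qquad a_0\cdot p=|p|^2-g(p)\ge\ex(p)+h(p),\qquad a_0\cdot r=Q(r)-g(r).$$

Let $\Delta$ be the simplex of probability vectors $\kappa=(\kappa_0,\ldots,\kappa_N)$. For $\kappa\in\Delta$ put
$$w=\sum_j\kappa_ja_j,\qquad \theta=\max_{p\in{\mathcal V}}\frac{\ex(p)}{w\cdot p},\qquad x=\frac{u-\theta w}2.$$
By \eqref{A2}, $\theta$ is a continuous function of $\kappa$ with values in $(0,1)$. Call $p\in{\mathcal V}$ {\it active} if it attains the maximum. We have
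$$G_x(z)=G(z)+\theta\,w\cdot z.$$
By the definition of $\theta$ and by \eqref{A2}, $x$ satisfies all inequalities of type 1, with equality for active $p$. If $\theta\le1/2$, then \eqref{A1} gives the inequalities of types 0 and 2 as well. In that case $x\in K$.

Let $C_j$ be the set of $\kappa\in\Delta$ for which some active $p$ and some admissible $r$ satisfy
\begin{equation}\label{B}
\theta\,w\cdot r\ge g(r),\qquad \epsilon_j\ge\ex(p),\qquad l_j\le Q(u-r).
\end{equation}
Enlarge $C_0$ by adding all $\kappa$ with $\theta\ge1/2$. Each $C_j$ is closed.

We claim that the sets $C_j$ cover $\Delta$. Let $\theta<1/2$, let $p$ be active, and take $r$ from Lemma \ref{lem5}. Since $x\in K$ and $r\in M_0$,
$$h(p)=h(p+r)\le G_x(p+r)=h(p)+g(r)+\theta\,w\cdot r+2p\cdot r.$$
As $p\cdot r\le-g(r)$, this gives the first inequality of \eqref{B}. If $Q(u-r)\ge m$, the other two hold with $j=0$. If $Q(u-r)<m$, then \eqref{sharp} shows that $(u-r)^\sharp$ lies in ${\mathcal A}$, has squared length at most $Q(u-r)$, and has excess at least $h(u)-g(r)\ge\ex(p)$. So they hold for some link. This proves the claim.

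Assign to $\kappa$ the face of $\Delta$ spanned by the vertices $j$ with $\kappa\in C_j$. This correspondence has nonempty convex values and a closed graph. By Kakutani's fixed point theorem, there is $\kappa$ such that $\kappa\in C_j$ for all $j$ in $J=\{j:\kappa_j>0\}$.

For this $\kappa$, let $p$ be an active vector of least excess. For $j\in J\setminus\{0\}$ we have $\epsilon_j\ge\ex(p)$, so $a_j\cdot p\ge2\ex(p)$ by \eqref{A2}. Also $a_0\cdot p\ge\ex(p)+h(p)>2\ex(p)$. Hence $\theta\le1/2$, with strict inequality if $0\in J$. Consequently every $j\in J$ has a pair $(p,r)$ satisfying \eqref{B}.

Choose $i\in J$ with $l_i$ maximal, and let $r$ be the admissible vector in its pair. For each $j\in J$, either $a_j\cdot r\le0$, or \eqref{A3} and \eqref{id} give
$$a_j\cdot r<l_i+Q(r)-m\le Q(u-r)+Q(r)-m\le2g(r).$$
Since $g(r)>0$, we obtain $\theta\,w\cdot r<g(r)$. This contradicts \eqref{B}.
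\end{proof}

\noindent{\bf Proof of Theorem \ref{th3}.}
By Proposition \ref{prop}, some $p$ of type 3 defines a facet of $K$. The map $x\mapsto-x-s$ preserves $K$, so we may assume that $p\cdot s<0$. Let $x_0$ be a relatively interior point of this facet. Then
$$2x_0\cdot p=|p|^2-h(p).$$
An inequality that is valid on $K$ can be tight at $x_0$ only if its normal is a positive multiple of $p$.

In particular, the only simple vector whose inequality for $F$ could be tight at $x_0+s$ is $p$. That inequality is strict, because $p\cdot s<0$. Hence $x_0+s\in\relint F$.

Next let $\ell=z+tv\in L\setminus\{0\}$ with $z\in M$. Then $2x_0\cdot\ell\le|z|^2\le|\ell|^2$. Equality throughout would force $z=kp$ with an integer $k\ge1$. But then $2x_0\cdot z=k(|p|^2-h(p))<|z|^2$. Hence $x_0\in\inte P$.

For small $\varepsilon>0$, the point $x=x_0+\varepsilon p$ has the required properties.
\qed

\section{Proofs of Theorem \ref{th1} and Theorem \ref{th2}}

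Let $B_\varepsilon$ be the closed ball of radius $\varepsilon$ about the origin. The following lemma applies both to weak tilings and to spectra. Its use of positivity is in the spirit of \cite{LM}.

\begin{lem}\label{sweep}
Let $L$ be indecomposable, and let $S\subset\R^n$ be closed with $S\cap\inte(2P)\subset\{0\}$. Suppose that for every $t\in S$ and every small $\varepsilon>0$ there is a positive measure $\rho$ such that
\begin{equation}\label{rho}
\rho(P+z)=1\ \text{ for all }z\in\R^n,\qquad\supp\rho\subset S+B_\varepsilon,\qquad\rho(t+B_\varepsilon)>0.
\end{equation}
Then, for every short vector $v$ and every small $\varepsilon>0$,
$$S\cap(v+P+B_\varepsilon)\subset\{v\}.$$
\end{lem}
\begin{proof}
Fix $y\in\relint F$ and put $P_\beta=P+y+\beta v$. We first prove that
\begin{equation}\label{rule}
S\cap\inte P_\beta\subset v+y+F\qquad\text{for }1/2<\beta<3/2.
\end{equation}
The set $Z=v+y+F$ is the facet of $P_{1/2}$ with outer normal $v$. Since $y+v/2$ is relatively interior to a facet of $P$, we have $P_{1/2}\setminus Z\subset\inte(2P)$. So the closed set $S'=S\setminus\{0\}$ meets $P_{1/2}$ only in $Z$.

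Fix $\beta$. There is $\eta>0$ with the following property: if $x\in P$ is within $\eta$ of $v/2+F$, then $x-\tau v\in P$ for $0\le\tau\le\beta-1/2$. Indeed, the motion preserves the facet inequalities with $\ell\cdot v\ge0$. The finitely many others hold strictly on $(1/2-\tau)v+F$, uniformly in $\tau$, because $F-v/2\subset P$ and $\beta-1/2<1$.

Suppose that $t\in S\cap\inte P_\beta$ and $t\notin Z$. Since $0\notin P_\beta$, we have $t\in S'$, and so $t\notin P_{1/2}$. Take $\alpha\in(1/2,\beta)$ close to $1/2$, and then take $\varepsilon<(\alpha-1/2)|v|$ small. Then $B_\varepsilon$ misses $P_\alpha$, and $t+B_\varepsilon\subset P_\beta\setminus P_\alpha$. By compactness, $(S'+B_\varepsilon)\cap P_\alpha$ lies within $\eta$ of the facet of $P_\alpha$ with outer normal $v$. It is therefore contained in $P_\beta$. The measure $\rho$ of \eqref{rho} now satisfies
$$1=\rho(P_\beta)\ge\rho(P_\alpha)+\rho(t+B_\varepsilon)>1.$$
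This contradiction proves \eqref{rule}.

Now let $v+s\in S$ with $s\in P$. For small $\gamma>0$ write $\gamma s=y+(\beta-1)v$ with $y\in\relint F$ and $1/2<\beta<3/2$. Since $(1-\gamma)s\in\inte P$, we have $v+s\in\inte P_\beta$. So $s\in y+F$ by \eqref{rule}. Letting $\gamma\to0$ gives $s\in F$.

If $s\ne0$, take $x$ from Theorem \ref{th3} and apply \eqref{rule} with $y=x+s$ and $\beta=1$. Since $-x\in\inte P$, we have $v+s\in\inte P_1$. Hence $-x\in F$, which is false. Thus $S\cap(v+P)\subset\{v\}$. It follows that $S\setminus\{v\}$ is closed and disjoint from the compact set $v+P$, and the lemma follows.
\end{proof}

We can now prove the rule for differences that underlies the decomposition. The extension operator below is the one used in \cite[Section 2]{GL17}, here with values in a Hilbert space. The unitary $U$ belongs to Fuglede's group of local translations \cite{Fu}.

\begin{lem}\label{dich}
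Let $L$ be indecomposable and let $\Lambda$ be a spectrum of $\Leb_P\times\nu$. If $\lambda=(\xi,\eta)$ and $\lambda'=(\xi',\eta')$ belong to $\Lambda$ and $\xi-\xi'\notin L^*$, then $e_\eta\perp e_{\eta'}$ in $L^2(\nu)$.
\end{lem}
\begin{proof}
Put $H=L^2(\nu)$. For compactly supported $f\in L^2(\R^n;H)$ define
$$\K f=\sum_{\mu\in\Lambda}\Big(\frac1{|P|}\iint f\,\overline{e_\mu}\,dx\,d\nu\Big)e_\mu.$$
The set $\Lambda$ is a spectrum of $\Leb_{P+z}\times\nu$ for every $z$. Cutting $f$ into finitely many pieces, each supported in a translate of $P$, we see that the series converges in $L^2_{\rm loc}(\R^n;H)$. The operator $\K$ commutes with translations of $\R^n$. If $f$ is supported in $P+z$, then
\begin{equation}\label{Kf}
\K f=f\ \text{ on }P+z,\qquad\int_{P+z'}\|\K f\|_H^2\,dx=\int\|f\|_H^2\,dx\quad\text{for all }z'.
\end{equation}

Let $S$ be the set of $t\in\R^n$ such that, for every $\varepsilon>0$, some $f$ supported in $B_\varepsilon$ has $\K f$ not a.e.\ zero on $t+B_\varepsilon$. The set $S$ is closed. We have
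\begin{equation}\label{supp}
\supp\K f\subset\supp f+S.
\end{equation}
Indeed, let $x$ lie outside the right side. Each $y\in\supp f$ has a neighbourhood such that $\K$ maps all functions supported there to functions vanishing near $x$. Finitely many of these neighbourhoods cover $\supp f$.

If $0\ne t\in\inte(2P)$, then small balls about $0$ and $t$ are disjoint subsets of $P+t/2$. So $t\notin S$ by \eqref{Kf}. For $t\in S$ and small $\varepsilon$, take $f$ as in the definition of $S$, of norm one. By \eqref{Kf} and \eqref{supp}, the measure $\rho=\|\K f(x)\|_H^2\,dx$ satisfies \eqref{rho}. Thus Lemma \ref{sweep} applies to $S$.

Let $v$ be short. Define $U$ on $L^2(P;H)$ by $Uf(x)=\K f(x+v)$. It multiplies $e_\lambda$ by $e^{2\pi i\xi\cdot v}$, and likewise for the other basis vectors. So $U$ is unitary, and $U^{-1}f(x)=\K f(x-v)$. Apply \eqref{supp} and Lemma \ref{sweep} to $\pm v$. For small $\varepsilon$, both $U$ and $U^{-1}$ preserve $L^2(B_\varepsilon;H)$. Hence $U$ commutes with multiplication by ${\bf 1}_{B_\varepsilon}$, and
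$$\big(e^{2\pi i\xi\cdot v}-e^{2\pi i\xi'\cdot v}\big)\Big(\int_{B_\varepsilon}e_{\xi-\xi'}\,dx\Big)\langle e_\eta,e_{\eta'}\rangle_H=0.$$
The middle factor is nonzero for small $\varepsilon$. The short vectors generate $L$ and $\xi-\xi'\notin L^*$, so the first factor is nonzero for some short $v$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th2}.}
Let $H_\xi$ be the closed span of $\{e_\eta:\eta\in\Lambda_\xi\}$ in $H=L^2(\nu)$. Recall that every coset of $L^*$ is a spectrum of $P$.

Suppose that $\Lambda$ is a spectrum. Each family $\{e_\eta:\eta\in\Lambda_\xi\}$ is orthonormal. By Lemma \ref{dich}, $H_\xi\perp H_{\xi'}$ when $\xi-\xi'\notin L^*$.

Now let $\xi-\xi'\in L^*$ and $\psi\in H_{\xi'}$. The function $e_\xi\otimes\psi$ is orthogonal to $e_\zeta\otimes H_\zeta$ for every $\zeta\ne\xi$. This comes from the first variable if $\zeta\in\xi+L^*$, and from the second variable otherwise. Completeness forces $\psi\in H_\xi$. So $H_\xi$ depends only on the coset of $\xi$.

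If $\psi$ is orthogonal to every $H_\xi$, then $1\otimes\psi=0$, again by completeness. Therefore $H=\bigoplus_{\xi\in W}H_\xi$ for every transversal $W$. This is the stated condition.

Conversely, assume the condition. Then each block gives an orthonormal basis of $H_\xi$, and $H=\bigoplus_{\xi\in W}H_\xi$ for every $W$. Changing a single element of $W$ shows that $H_\xi$ depends only on the coset of $\xi$. The frequencies lying over that coset therefore give an orthonormal basis of $L^2(\Leb_P)\otimes H_\xi$. Summing over $\xi\in W$ shows that $\Lambda$ is a spectrum.
\qed

\medskip

\noindent{\bf Proof of Theorem \ref{th1}.}
``(i)$\Rightarrow$(ii)'' The Voronoi cell of an orthogonal sum is the product of the cells of the summands.

``(ii)$\Rightarrow$(iii)'' By Theorem \ref{th2} with $d=0$, a spectrum has exactly one point in every transversal of $L^*$. So it is a coset of $L^*$.

``(ii)$\Rightarrow$(v)'' Let $\omega$ be as in (v) and put $S=\supp\omega$. Integrating ${\bf 1}_P\ast\omega=1$ over $P$ gives
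$$\int|P\cap(P+t)|\,d(\omega-\delta_0)(t)=0.$$
Hence $S\cap\inte(2P)=\{0\}$. The convolution of $\omega$ with $\Leb_{B_\varepsilon}$ satisfies \eqref{rho} for every $t\in S$.

Let $v$ be short. By Lemma \ref{sweep}, $S\cap(P+z)\subset\{v\}$ for all $z$ near $v$. Since $\omega(P+z)=1$ for a.e.\ $z$, we get $\omega(\{v\})=1$. So $\omega(\,\cdot+v)$ satisfies the same hypotheses as $\omega$. By iteration, $\omega$ has a unit atom at every point of $L$. The positive measure $\omega-\sum_{\ell\in L}\delta_\ell$ has zero convolution with ${\bf 1}_P$, so it vanishes.

``(v)$\Rightarrow$(iv)'' Translate the tiling set $T$ so that $0\in T$, and take $\omega=\sum_{t\in T}\delta_t$.

``(iii)$\Rightarrow$(i)'' and ``(iv)$\Rightarrow$(i)'' Suppose that $P$ is a direct sum. After an affine change of variables, $P=P_1\times P_2$. Restricting a tiling to generic slices shows that both factors tile. By the Venkov--McMullen theorem they have lattice tiling sets $\Gamma_1$ and $\Gamma_2$. For any function $\varphi$ on $\Gamma_2$ with values in the span of $\Gamma_1$, the set
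$$\bigcup_{\gamma\in\Gamma_2}(\Gamma_1+\varphi(\gamma))\times\{\gamma\}$$
is a tiling set of $P$. The same construction with $\Gamma_1^*$ and $\Gamma_2^*$ gives spectra. If exactly one column is moved off itself, the resulting set is not a translate of a lattice. So (iii) and (iv) both fail.
\qed

\section{Proof of Theorem \ref{th4} and Open Question}

\noindent{\bf Proof of Theorem \ref{th4}.}
We use induction on $k$. The case $k=1$ is Theorem \ref{th1}. For $k\geq2$ write $P=P_1\times P'$, where $P_j$ is the Voronoi cell of $L_j$ and $P'=P_2\times\cdots\times P_k$. Write points as $t=(t_1,t')$.

By definition, $T$ is an $(L_1,\ldots,L_k)$-system exactly when the following holds for every transversal $W_1$ of $L_1$: the map $t\mapsto t'$ is injective on $\{t\in T:t_1\in W_1\}$, and its image is an $(L_2,\ldots,L_k)$-system. The same is true for the dual lattices. The statement about spectra therefore follows from Theorem \ref{th2} with $\nu=\Leb_{P'}$ and the induction hypothesis.

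Let $T$ be a tiling set of $P$. By Fubini's theorem, for a.e.\ $y$ the points $t_1$ with $t\in T$ and $y\in P'+t'$ occur without repetition and form a tiling set of $P_1$. By Theorem \ref{th1} they form a coset of $L_1$, so exactly one of them lies in $W_1$. Hence
$$\sum_{t\in T,\ t_1\in W_1}{\bf 1}_{P'+t'}=1\quad\text{a.e.}$$
By the induction hypothesis, $T$ is a system.

Conversely, let $T$ be a system. Choose transversals $D_j$ of $L_j$ with $\inte P_j\subset D_j\subset P_j$. Taking $W_j=x_j-D_j$ shows that every point $x$ lies in exactly one translate $D_1\times\cdots\times D_k+t$ with $t\in T$. So $T$ is a tiling set of $P$.

Finally, $A$ maps the transversals of $L_j$ bijectively onto those of $L_j^*$. This gives the last assertion.
\qed

\medskip

Apart from the choice of coordinates, Section 4 uses the Voronoi property only through Theorem \ref{th3} and the fact that the short vectors generate $L$. The proof of Theorem \ref{th3}, on the other hand, relies on the Euclidean norm throughout. What remains of the Problem is thus tied to a question about a single polytope.

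{\bf Question:} Let $P$ be a parallelohedron that is not a direct sum. Consider the facet vectors for which the conclusion of Theorem \ref{th3} holds, with $v^\perp$ replaced by the hyperplane parallel to the facet. Do they generate the lattice of $P$?

By Theorem \ref{th3}, a negative answer would disprove Voronoi's conjecture.

\begin{thebibliography}{99}
\bibitem{ALZ} L.-X. An, Q. Li and M.-M. Zhang, {\it The generalized Fuglede's conjecture holds for a class of Cantor-Moran measures}, arXiv preprint, May 2024.
\bibitem{AW} L.-X. An and C. Wang, {\it On self-similar spectral measures}, J. Funct. Anal. 280 (2021), 108821.
\bibitem{Er} R. Erdahl, {\it Zonotopes, dicings, and Voronoi's conjecture on parallelohedra}, European J. Combin. 20 (1999), 527--549.
\bibitem{Fu} B. Fuglede, {\it Commuting self-adjoint partial differential operators and a group theoretic problem}, J. Funct. Anal. 16 (1974), 101--121.
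\bibitem{Ga} A. Garber, {\it Voronoi conjecture for five-dimensional parallelohedra}, Invent. Math.; arXiv:1906.05193.
\bibitem{GL16} R. Greenfeld and N. Lev, {\it Spectrality and tiling by cylindric domains}, J. Funct. Anal. 271 (2016), 2808--2821.
\bibitem{GL17} R. Greenfeld and N. Lev, {\it Fuglede's spectral set conjecture for convex polytopes}, Anal. PDE 10 (2017), 1497--1538.
\bibitem{GL20} R. Greenfeld and N. Lev, {\it Spectrality of product domains and Fuglede's conjecture for convex polytopes}, J. Anal. Math. 140 (2020), 409--441.
\bibitem{Gr} P. M. Gruber, {\it Convex and Discrete Geometry}, Springer, Berlin, 2007.
\bibitem{IKT} A. Iosevich, N. Katz and T. Tao, {\it The Fuglede spectral conjecture holds for convex planar domains}, Math. Res. Lett. 10 (2003), 559--569.
\bibitem{IP} A. Iosevich and S. Pedersen, {\it Spectral and tiling properties of the unit cube}, Int. Math. Res. Not. (1998), 819--828.
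\bibitem{Kn} M. Kneser, {\it Zur Theorie der Kristallgitter}, Math. Ann. 127 (1954), 105--106.
\bibitem{KLLL} M. N. Kolountzakis, C.-K. Lai, K. Lai and J. Li, {\it Spectrality of factors of product spectral measures}, arXiv:2607.01500.
\bibitem{KLM} M. N. Kolountzakis, N. Lev and M. Matolcsi, {\it Spectral sets and weak tiling}, arXiv:2209.04540.
\bibitem{LRW} J. C. Lagarias, J. A. Reeds and Y. Wang, {\it Orthonormal bases of exponentials for the $n$-cube}, Duke Math. J. 103 (2000), 25--37.
\bibitem{LM} N. Lev and M. Matolcsi, {\it The Fuglede conjecture for convex domains is true in all dimensions}, Acta Math. 228 (2022), 385--420.
\bibitem{Ma} A. Magazinov, {\it Voronoi's conjecture for extensions of Voronoi parallelohedra}, arXiv:1308.6225.
\bibitem{Vo} G. Voronoi, {\it Nouvelles applications des param\`etres continus \`a la th\'eorie des formes quadratiques. Deuxi\`eme m\'emoire}, J. Reine Angew. Math. 134 (1908), 198--287, and 136 (1909), 67--181.
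\bibitem{Zh} T. Zhou, {\it Spectrality of convolution and product measures: a block decomposition approach}, arXiv:2610.33987.
\end{thebibliography}
\end{document}
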